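\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}

\title{Varieties of commuting triples outside type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

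\begin{abstract}
The variety of commuting pairs in a complex reductive Lie algebra is irreducible by \cite{Ric79}. In this paper we decide the same question for commuting triples in every simple Lie algebra which is not of type $A$. The variety of commuting triples is irreducible for $\fso_8$ and reducible in all other cases. We also construct generically smooth components of smaller dimension than the principal component. For orthogonal and symplectic Lie algebras, the difference of the dimensions is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

The variety of pairs of commuting matrices was shown to be irreducible in \cite{MT55} and \cite{Ger61}. Richardson \cite{Ric79} extended this to every complex reductive Lie algebra $\fg$: any commuting pair is a limit of pairs which lie in a Cartan subalgebra. It is natural to ask for which $\fg$ and $m$ the same holds for the variety $C_m(\fg)$ of commuting $m$-tuples.

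For matrices and $m\geq 4$, the variety $C_m(\fgl_n)$ is irreducible exactly when $n\leq 3$, see \cite{Ger61}, \cite{KN87}, \cite{Gur92}. Triples are harder. The variety $C_3(\fgl_n)$ is irreducible for $n\leq 10$ \cite{Siv12} and reducible for $n\geq 29$, see \cite{HO01} and the survey \cite{Jel23}. Reducibility is proved there by finding a family of triples which is too large to lie in the principal component, the closure of the locus of semisimple triples. Whether a component can be \emph{smaller} than the principal one is asked in \cite{Jel23} for the closely related Hilbert scheme of points of $\mathbb{A}^3$.

Now let $\fg$ be any simple Lie algebra. The closest earlier work we know is that of Kova\v{c}evi\'c \cite{Kov}. It shows that $C_m(\fg)$ is reducible for $m\geq 4$ unless $\fg$ is $\fsl_2$ or $\fsl_3$. It also shows that $C_3(\fg)$ is reducible in types $G_2$, $F_4$, $E_7$, $E_8$, and in types $B$ and $D$ of large rank (at least $10$ in type $D$). Among the simply laced types other than $A$, this leaves $D_4,\dots,D_9$ and $E_6$.

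In this paper, we show that for $\fg$ simple and not of type $A$, the variety $C_3(\fg)$ is irreducible if and only if $\fg\simeq\fso_8$ (Theorem~\ref{main}). In each reducible case other than $G_2$, we exhibit a generically smooth component which is smaller than the principal component (Theorem~\ref{reducible}). For $\fso_N$ and $\fsp_N$ we find components whose dimension falls short by an amount of order $N^{2/3}$ (Corollary~\ref{unbounded}). For the types which are not simply laced, reducibility alone is an elementary consequence of the rank two case, and our contribution there is the description of the small components. We do not decide the remaining cases in type $A$, nor the question on small components of the Hilbert scheme.

Our components come from a single triple, a basis of the abelian nilradical of a parabolic subalgebra of $\fso_5$. We map this triple to $\fg$ by a homomorphism $\fso_5\to\fg$. The tangent complex of $C_3(\fg)$ at the image is then computed by Kostant's theorem, and for suitable homomorphisms it has no first cohomology in negative degrees. The idea of detecting components by the absence of negative tangents goes back to \cite{IE78}, and was developed for Hilbert schemes in \cite{Jel19} and for commuting matrices in \cite{JS22}. The decisive example for us is the adjoint representation $\fso_5\to\fso_{10}$. It gives a component of dimension $51$, while the principal component has dimension $55$.

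\subsection{Outline of the paper}
Section~\ref{sec:background} collects the results we need on commuting varieties and on representations of $\fso_5$. In Section~\ref{sec:small} we construct the small components and prove reducibility. In Section~\ref{sec:so8} we prove that $C_3(\fso_8)$ is irreducible, and deduce the classification.

\subsection{Notation}
We work over $\C$. We use $\fg$ for a reductive Lie algebra, $G$ for its adjoint group, and $\ft$ for a Cartan subalgebra. We fix a nondegenerate invariant symmetric form on $\fg$, and write $\nabla f:\fg\to\fg$ for the gradient of a polynomial $f$. By a Levi subalgebra we mean the centralizer of a semisimple element. Components are irreducible components.

\section{Background}\label{sec:background}

\subsection{Background on commuting varieties}

\begin{defn}
The commuting scheme $C_m(\fg)\subset\fg^m$ is defined by the equations $[X_i,X_j]=0$. The principal component of $C_3(\fg)$ is
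\begin{equation*}
P(\fg)=\overline{G\cdot\ft^3}.
\end{equation*}
\end{defn}

The commuting triples whose first member is regular semisimple form an open subset of $C_3(\fg)$, and this subset is dense in $P(\fg)$. So $P(\fg)$ is a component, and
\begin{equation*}
\dim P(\fg)=\dim\fg+2\rk\fg .
\end{equation*}
It is stable under all automorphisms of $\fg$, and under the action of $GL_3$ on triples. If $\fl\subset\fg$ is a Levi subalgebra, then $P(\fl)\subset P(\fg)$.

\begin{defn}
The defect of a component $\mathcal{Z}$ of $C_3(\fg)$ is $\dim P(\fg)-\dim\mathcal{Z}$.
\end{defn}

\begin{thm}[\cite{Ric79}]\label{richardson}
The set $G\cdot\ft^2$ is dense in $C_2(\fg)$.
\end{thm}

\begin{thm}[\cite{KN87}, \cite{GS00}]\label{smalln}
The variety $C_3(\fgl_n)$ is irreducible for $n\leq 4$.
\end{thm}

\begin{thm}[\cite{Kos63}]\label{regular}
If $X\in\fg$ is regular, then every element of the centralizer of $X$ is of the form $\nabla f(X)$ for some $f\in\C[\fg]^G$.
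\end{thm}

We also need the following facts on nilpotent elements of $\fso_8$, see Chapters 3, 5 and 6 of \cite{CM93}. Their $O_8$-orbits are classified by the Jordan types
\begin{equation*}
(7,1),\ (5,3),\ (5,1^3),\ (4^2),\ (3^2,1^2),\ (3,2^2,1),\ (3,1^5),\ (2^4),\ (2^2,1^4),\ (1^8).
\end{equation*}
Elements of type $(7,1)$ are regular. A triality automorphism takes elements of type $(5,1^3)$ to elements of type $(4^2)$, as one sees from the weighted Dynkin diagrams. If $X$ has type $(3^2,1^2)$ and $\fso_8$ is graded by an $\fsl_2$-triple through $X$, then the centralizer of $X$ lies in nonnegative degrees, and its part of degree zero is the toral subalgebra $\fso_2\oplus\fso_2$.

\subsection{Background on representations of $\fso_5$}\label{sec:so5}

We take the positive roots of $\fso_5$ to be $\epsilon_1\pm\epsilon_2$, $\epsilon_1$ and $\epsilon_2$. For integers $a\geq b\geq 0$, let $V(a,b)$ be the irreducible representation with highest weight $a\epsilon_1+b\epsilon_2$. The adjoint representation is $V(1,1)$.

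Let $E$ be the element of the Cartan subalgebra with $\epsilon_1(E)=1$ and $\epsilon_2(E)=0$. The eigenvalues of $\operatorname{ad}E$ are $-1,0,1$, and its kernel is $\C E\oplus\fso_3$. We denote the $1$-eigenspace by $\fn$. It is an abelian subalgebra of dimension three, with roots $\epsilon_1-\epsilon_2$, $\epsilon_1$, $\epsilon_1+\epsilon_2$.

\begin{thm}[\cite{Kos61}, Theorem 5.14]\label{kostant}
The spaces $H^0(\fn,V(a,b))$ and $H^1(\fn,V(a,b))$ are irreducible representations of $\C E\oplus\fso_3$, with highest weights $(a,b)$ and $(b-1,a+1)$ respectively. Thus
\begin{equation*}
\dim H^0(\fn,V(a,b))=2b+1,\qquad \dim H^1(\fn,V(a,b))=2a+3,
\end{equation*}
and $E$ acts on $H^1(\fn,V(a,b))$ by the scalar $b-1$.
\end{thm}

Here $(b-1,a+1)=s(\lambda+\rho)-\rho$, where $\lambda=(a,b)$, $\rho=(\frac32,\frac12)$, and $s$ is the reflection in $\epsilon_1-\epsilon_2$.

Finally we recall two decompositions, see Lectures 6 and 25 of \cite{FH91}. As a representation of $GL_4$,
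\begin{equation}\label{pieri}
\Sym^k\C^4\otimes\Sym^k\C^4=\bigoplus_{i=0}^k\mathbb{S}_{(2k-i,\,i)}\C^4,
\end{equation}
and the exchange of the two factors acts on the $i$-th summand by $(-1)^i$. The restriction of $\mathbb{S}_{(p,q)}\C^4$ to $\fsp_4$ is the sum of the irreducible representations with symplectic highest weights $(p-j,q-j)$, for $0\leq j\leq q$. Under $\fsp_4\simeq\fso_5$, the symplectic weight $(p,q)$ becomes $(\frac{p+q}2,\frac{p-q}2)$. Hence
\begin{equation}\label{branching}
\mathbb{S}_{(2k-i,\,i)}\C^4\simeq\bigoplus_{j=0}^iV(k-j,\,k-i)
\end{equation}
as a representation of $\fso_5$.

\section{An explicit construction of small components}\label{sec:small}

We first give a cohomological condition for a graded triple to be a smooth point on a component of nilpotent triples. Then we verify it for triples coming from $\fso_5$. Finally we transport the resulting components to larger Lie algebras.

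\subsection{The tangent complex of a commuting triple}

For $x=(X,Y,Z)\in\fg^3$, put
\begin{equation*}
\mu(x)=([Y,Z],[Z,X],[X,Y]),
\end{equation*}
so that $C_3(\fg)=\mu^{-1}(0)$. Consider the sequence
\begin{equation}\label{complex}
K^\bullet(x):\qquad \fg\xrightarrow{d^0_x}\fg^3\xrightarrow{d^1_x}\fg^3\xrightarrow{d^2_x}\fg ,
\end{equation}
where $d^1_x$ is the differential of $\mu$ at $x$, and
\begin{equation*}
d^0_x(A)=([X,A],[Y,A],[Z,A]),\qquad d^2_x(A,B,C)=[X,A]+[Y,B]+[Z,C].
\end{equation*}
The Jacobi identity says that
\begin{equation}\label{jacobi}
d^2_x(\mu(x))=0\quad\text{for every }x\in\fg^3 .
\end{equation}

Suppose that $x\in C_3(\fg)$. Then (\ref{complex}) is the Chevalley--Eilenberg complex of the abelian Lie algebra $\C^3$ acting on $\fg$ through $x$. We write $H^i(x)$ for its cohomology and $h^i(x)$ for the dimension of $H^i(x)$. The Zariski tangent space $T_xC_3(\fg)$ is $\ker d^1_x$, and the tangent space to the $G$-orbit of $x$ is $\operatorname{im}d^0_x$. Therefore
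\begin{equation}\label{tangent}
\dim T_xC_3(\fg)=\dim\fg+h^1(x)-h^0(x).
\end{equation}

\begin{lem}\label{smooth}
Let $S$ be a smooth irreducible variety, and let $\phi:S\to C_3(\fg)$ be a morphism whose differential at a point $s$ maps onto $T_{\phi(s)}C_3(\fg)$. Then $C_3(\fg)$ is smooth at $\phi(s)$, and the component through $\phi(s)$ is $\overline{\phi(S)}$.
\end{lem}

\begin{proof}
We have
\begin{equation*}
\dim T_{\phi(s)}C_3(\fg)=\rk d\phi_s\leq\dim\overline{\phi(S)}\leq\dim_{\phi(s)}C_3(\fg)\leq\dim T_{\phi(s)}C_3(\fg),
\end{equation*}
so equality holds throughout.
\end{proof}

Now let $\fg=\bigoplus_{i\in\mathbb{Z}}\fg_i$ be a graded semisimple Lie algebra, and let $x$ be a commuting triple of elements of $\fg_1$. Then $K^\bullet(x)$ is the direct sum of the complexes
\begin{equation*}
K^\bullet(x)_j:\qquad\fg_j\to\fg_{j+1}^3\to\fg_{j+2}^3\to\fg_{j+3}.
\end{equation*}
Up to signs, the Killing form identifies the dual of $K^\bullet(x)_j$ with $K^{3-\bullet}(x)_{-3-j}$. In particular,
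\begin{equation}\label{duality}
H^2(x)_j\simeq\big(H^1(x)_{-3-j}\big)^* .
\end{equation}

\begin{prop}\label{negative}
Suppose that $H^1(x)_j=0$ for all $j<0$. Then $C_3(\fg)$ is smooth at $x$, and the component through $x$ consists of triples of nilpotent elements.
\end{prop}

\begin{proof}
We first show that the commuting triples in $\fg_{\geq1}$ form a smooth variety near $x$, by the standard argument of \cite{NR66}. The map $\mu$ sends $\fg_{\geq1}^3$ to $F=\fg_{\geq2}^3$. By (\ref{duality}) we have $H^2(x)_j=0$ for $j\geq0$, so
\begin{equation*}
F':=d^1_x(\fg_{\geq1}^3)=F\cap\ker d^2_x .
\end{equation*}
Choose a complement $F''$ of $F'$ in $F$, and put
\begin{equation*}
S=\{y\in\fg_{\geq1}^3:\ \mu(y)\in F''\}.
\end{equation*}
The $F'$-component of $\mu$ is a submersion at $x$. Hence $S$ is smooth at $x$, with tangent space $\fg_{\geq1}^3\cap\ker d^1_x$. The map $d^2_y$ is injective on $F''$ for $y=x$, and so for all $y$ near $x$. By (\ref{jacobi}), $\mu$ vanishes on $S$ near $x$. We replace $S$ by a smooth irreducible neighbourhood of $x$ on which $\mu$ vanishes.

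The differential of the action map $G\times S\to C_3(\fg)$ at $(1,x)$ has image
\begin{equation*}
\operatorname{im}d^0_x+(\fg_{\geq1}^3\cap\ker d^1_x).
\end{equation*}
This is all of $\ker d^1_x$, because every cocycle of negative degree is a coboundary. By Lemma~\ref{smooth}, $C_3(\fg)$ is smooth at $x$, and the component through $x$ is $\overline{G\cdot S}$. Since the elements of $\fg_{\geq1}$ are nilpotent, the last claim follows.
\end{proof}

\subsection{Triples coming from $\fso_5$}

\begin{prop}\label{criterion}
Let $\fg$ be semisimple, and let $\iota:\fso_5\to\fg$ be a homomorphism such that
\begin{equation*}
\fg\simeq\bigoplus_iV(a_i,b_i)\qquad\text{with integers }a_i\geq b_i\geq1 .
\end{equation*}
Let $x$ be the image of a basis of $\fn$. Then $C_3(\fg)$ is smooth at $x$. The component through $x$ consists of nilpotent triples, and has dimension
\begin{equation*}
\dim\fg+2\sum_i(a_i-b_i+1).
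\end{equation*}
\end{prop}

\begin{proof}
Grade $\fg$ by the eigenvalues of $\operatorname{ad}\iota(E)$. These are integers, and $x\in\fg_1^3$. We have $H^p(x)=H^p(\fn,\fg)$, and $H^p(x)_j$ is the $j$-eigenspace of $E$. By Theorem~\ref{kostant}, $H^1(x)$ lies in the degrees $b_i-1\geq0$, so Proposition~\ref{negative} applies. The same theorem gives
\begin{equation*}
h^1(x)-h^0(x)=\sum_i\big((2a_i+3)-(2b_i+1)\big),
\end{equation*}
and the dimension follows from (\ref{tangent}).
\end{proof}

For $k\geq1$, let $M_k=\Sym^k\C^4$, viewed as a representation of $\fsp_4\simeq\fso_5$. Its dimension is $N_k=\binom{k+3}{3}$. It carries a nondegenerate invariant bilinear form, which is symmetric for $k$ even and alternating for $k$ odd. We get a homomorphism from $\fso_5$ to
\begin{equation*}
\fg^{(k)}=\begin{cases}\fso(M_k)\simeq\bigwedge^2M_k&\text{for }k\text{ even},\\ \fsp(M_k)\simeq\Sym^2M_k&\text{for }k\text{ odd}.\end{cases}
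\end{equation*}
The number $N_k$ is odd exactly when $4\mid k$. So $\fg^{(k)}$ has type $C$ for $k$ odd, type $D$ for $k\equiv2\pmod4$, and type $B$ for $k\equiv0\pmod4$.

\begin{prop}\label{series}
The scheme $C_3(\fg^{(k)})$ has a generically smooth component which consists of nilpotent triples, and whose defect is
\begin{equation*}
\delta_k=\begin{cases}\lfloor(k+2)^2/4\rfloor&\text{if }4\nmid k,\\ (k+2)^2/4-1&\text{if }4\mid k.\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
For both parities of $k$, the summands of (\ref{pieri}) which make up $\fg^{(k)}$ are those with $k-i$ odd. By (\ref{branching}),
\begin{equation*}
\fg^{(k)}\simeq\bigoplus_{\substack{k\geq a\geq b\geq1\\ b\text{ odd}}}V(a,b).
\end{equation*}
So Proposition~\ref{criterion} applies, and gives a component of dimension $\dim\fg^{(k)}+e_k$, where
\begin{equation*}
e_k=2\sum_{\substack{1\leq b\leq k\\ b\text{ odd}}}\binom{k-b+2}{2}.
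\end{equation*}
Since $N_k=\sum_{b=0}^k\binom{k-b+2}{2}$, we get
\begin{equation*}
N_k-e_k=\sum_{b=0}^k(-1)^b\binom{k-b+2}{2}=(k+1)+(k-1)+(k-3)+\cdots=\Big\lfloor\frac{(k+2)^2}{4}\Big\rfloor,
\end{equation*}
where the third expression runs over its positive terms. Finally, $2\rk\fg^{(k)}$ is $N_k$ if $4\nmid k$, and $N_k-1$ if $4\mid k$.
\end{proof}

\begin{eg}\label{first}
For $k=1$ we have $\fg^{(1)}=\fsp_4=V(1,1)$. The component has dimension $12$ and defect $2$.

For $k=2$, the space $M_2$ is the adjoint representation of $\fso_5$, and
\begin{equation*}
\fg^{(2)}=\fso_{10}=V(1,1)\oplus V(2,1),\qquad 45=10+35 .
\end{equation*}
Here $h^0(x)=3+3$ and $h^1(x)=5+7$. The component has dimension $51$ and defect $4$.
\end{eg}

\subsection{Passing from a Levi subalgebra to $\fg$}

Reducibility is carried from a Dynkin subdiagram to the whole diagram in \cite{Kov}. We need a version which keeps track of smoothness and dimension.

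\begin{lem}\label{levi}
Let $\fl\subset\fg$ be a Levi subalgebra with derived algebra $\fl'$. Suppose that $C_3(\fl')$ has a generically smooth component of defect $\delta$ which consists of nilpotent triples. Then $C_3(\fg)$ has a generically smooth component of defect $\delta$.
\end{lem}

\begin{proof}
Write $\fl=\fz\oplus\fl'$, where $\fz$ is the centre, and choose $s\in\fz$ whose centralizer in $\fg$ is $\fl$. Let $x=(X,Y,Z)$ be a smooth point of $C_3(\fl')$ on the given component, and put $y=(X+s,Y,Z)$. Then $y$ is a smooth point of $C_3(\fl)=\fz^3\times C_3(\fl')$.

The complex $K^\bullet(y)$ for $\fg$ splits according to $\fg=\fz\oplus\fl'\oplus\fl^\perp$. Since $X$ is nilpotent and commutes with $s$, the operator $\operatorname{ad}(X+s)$ is invertible on $\fl^\perp$. So the last summand is acyclic. It follows that
\begin{equation*}
T_yC_3(\fg)=T_yC_3(\fl)+\operatorname{im}d^0_y .
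\end{equation*}
We apply Lemma~\ref{smooth} to the action map $G\times C_3(\fl)\to C_3(\fg)$ near $(1,y)$, and find that $C_3(\fg)$ is smooth at $y$. The differentials vanish on the summand coming from $\fz$, and the summand coming from $\fl'$ is the complex $K^\bullet(x)$ for $\fl'$. Hence
\begin{equation*}
h^1(y)-h^0(y)=2\dim\fz+(2\rk\fl'-\delta)=2\rk\fg-\delta .
\end{equation*}
By (\ref{tangent}), the component through $y$ has defect $\delta$.
\end{proof}

This gives the main result of the section.

\begin{thm}\label{reducible}
Let $\fg$ be a simple Lie algebra.

(a) If $\fg$ has type $B_n$ or $C_n$ with $n\geq2$, or type $F_4$, then $C_3(\fg)$ has a generically smooth component of defect $2$.

(b) If $\fg$ has type $D_n$ with $n\geq5$, or type $E_6$, $E_7$ or $E_8$, then $C_3(\fg)$ has a generically smooth component of defect $4$.

In these cases, and also in type $G_2$, the variety $C_3(\fg)$ is reducible.
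\end{thm}

\begin{proof}
The Dynkin diagrams in (a) contain $B_2=C_2$, and those in (b) contain $D_5$. So (a) and (b) follow from Example~\ref{first} and Lemma~\ref{levi}. A component of nonzero defect is different from $P(\fg)$.

In type $G_2$ we have $\dim\ft=2$, so every triple in $P(\fg)$ is linearly dependent. Let $\alpha$ and $\beta$ be the short and the long simple root. The root vectors for $2\alpha+\beta$, $3\alpha+\beta$ and $3\alpha+2\beta$ commute and are linearly independent.
\end{proof}

\begin{cor}\label{unbounded}
Let $\fg=\fso_N$ or $\fg=\fsp_N$. As $N\to\infty$, the number of generically smooth components of $C_3(\fg)$ tends to infinity, and one of them has defect $(\frac14+o(1))(6N)^{2/3}$.
\end{cor}

\begin{proof}
If $N_k\leq N$ and $\fg^{(k)}$ belongs to the same series $B$, $C$ or $D$ as $\fg$, then $\fg^{(k)}$ is the derived algebra of a Levi subalgebra of $\fg$. By Proposition~\ref{series} and Lemma~\ref{levi}, each such $k$ gives a generically smooth component of defect $\delta_k$. These components are distinct, because $\delta_k$ is strictly increasing. Every series occurs among any four consecutive values of $k$, so the largest such $k$ is $(6N)^{1/3}+O(1)$.
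\end{proof}

\section{Commuting triples in $\fso_8$}\label{sec:so8}

In this section $M=\C^8$ carries a nondegenerate symmetric form $\langle\,,\rangle$. We put $\fg=\fso(M)$ and $P=P(\fg)$. We identify $u\otimes v$ with the operator $m\mapsto\langle v,m\rangle u$, and write $u\wedge v=u\otimes v-v\otimes u$. Then $\fg=\bigwedge^2M$, and an element of $\fg$ whose image lies in a subspace $K$ belongs to $\bigwedge^2K$.

We show that every commuting triple lies in $P$. We first produce four families of triples in $P$, and then reduce an arbitrary triple to one of them.

\subsection{Some triples in the principal component}

\begin{lem}\label{semisimple}
A commuting triple which commutes with a nonzero semisimple element lies in $P$. In particular, this holds if some member of the triple is not nilpotent.
\end{lem}

\begin{proof}
The triple lies in a proper Levi subalgebra $\fl$. The simple factors of $\fl$ are of the form $\fsl_n$ with $n\leq4$. By Theorem~\ref{smalln}, $C_3(\fl)$ is irreducible, so the triple lies in $P(\fl)\subset P$. For the last claim, use the semisimple part of that member.
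\end{proof}

\begin{lem}\label{gradient}
Let $(X,Y)\in C_2(\fg)$, $c\in\C$ and $f\in\C[\fg]^G$. Then $(X,Y,cY+\nabla f(X))\in P$.
\end{lem}

\begin{proof}
The map $\nabla f$ is $G$-equivariant and sends $\ft$ to $\ft$. So the claim holds on $G\cdot\ft^2$, and we conclude by Theorem~\ref{richardson}.
\end{proof}

\begin{lem}\label{abelian}
Let $L\subset M$ be a maximal isotropic subspace, and let $w\in M$ be a nonzero isotropic vector. Every triple in $\bigwedge^2L$, and every triple in $w\wedge w^\perp$, lies in $P$.
\end{lem}

\begin{proof}
Each of these spaces is the abelian nilradical of a maximal parabolic subalgebra. In both cases the derived algebra of a Levi factor is $\fsl_4\simeq\fso_6$, and it acts on the nilradical by the six dimensional orthogonal representation. Three general vectors of this representation are annihilated by a subalgebra $\fso_3$. So a general triple lies in $P$ by Lemma~\ref{semisimple}, and hence so does every triple.
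\end{proof}

For an isotropic plane $W\subset M$, put
\begin{equation*}
\fh_W=W\wedge W^\perp=\{A\in\fg:\ AM\subset W^\perp,\ AW^\perp\subset W\}.
\end{equation*}

\begin{prop}\label{heisenberg}
Every commuting triple in $\fh_W$ lies in $P$.
\end{prop}

\begin{proof}
Write $M=W\oplus B\oplus W'$, where $W'$ is an isotropic plane dual to $W$, and $B=(W\oplus W')^\perp$. Then $\fh_W=(W\wedge B)\oplus\bigwedge^2W$ is a Heisenberg algebra. Its centre is the line $\bigwedge^2W$, and
\begin{equation}\label{bracket}
[w_1\wedge b_1,\,w_2\wedge b_2]=-\langle b_1,b_2\rangle\,w_1\wedge w_2
\end{equation}
is a symplectic form on the eight dimensional space $W\wedge B$. A triple in $\fh_W$ commutes if and only if its image in $W\wedge B$ lies in a Lagrangian subspace. The Lagrangian Grassmannian is irreducible, so the commuting triples in $\fh_W$ form an irreducible variety. It is therefore enough to treat a nonempty open subset of them.

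We view a triple as a linear map $v\mapsto X_v$ on $\C^3$. Its image in $W\wedge B\simeq W\otimes B$ is the same as a bilinear map
\begin{equation*}
\psi:\C^3\times W^*\to B .
\end{equation*}
By (\ref{bracket}), the triple commutes if and only if
\begin{equation}\label{commute}
\langle\psi(v,a),\psi(v',a')\rangle=\langle\psi(v,a'),\psi(v',a)\rangle\quad\text{for all }v,v'\in\C^3,\ a,a'\in W^* .
\end{equation}
We impose the open condition that $\psi(-,a)$ is injective for every $a\neq0$. Let $R_d$ be the space of binary forms of degree $d$. By Kronecker's classification of pencils (\cite{Gan59}, Chapter XII), our condition says that $\psi$ is isomorphic to the multiplication
\begin{equation*}
R_2\times R_1\to R_3 .
\end{equation*}
In the monomial basis $m_0,\dots,m_3$ of $R_3$, equation (\ref{commute}) reads
\begin{equation*}
\langle m_i,m_{j+1}\rangle=\langle m_{i+1},m_j\rangle\qquad\text{for }0\leq i,j\leq2 .
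\end{equation*}
This means that $\langle f,g\rangle=\lambda(fg)$ for some linear functional $\lambda$ on $R_6$. A general $\lambda$ gives a nondegenerate form on $R_3$, so our open set is nonempty.

Take a commuting triple in this open set. Its image in $W\wedge B$ is linearly independent. Since (\ref{bracket}) is nondegenerate, we can conjugate by an element of $\exp(W\wedge B)$ so that the components of the triple in $\bigwedge^2W$ vanish.

The form $\lambda(fg)$ on $R_3$ is nondegenerate. By Sylvester's theorem (\cite{IK99}, Section 1.3), there are pairwise nonproportional vectors $u_1,\dots,u_4\in\C^2$ such that
\begin{equation*}
\lambda(f)=\sum_{p=1}^4f(u_p)\qquad\text{for all }f\in R_6 .
\end{equation*}
Thus $f\mapsto(f(u_p))_p$ is an isometry from $B$ to $\C^4$ with its standard form. Let $b_1,\dots,b_4$ be the corresponding orthonormal basis of $B$. Let $w_p\in W$ be the functional $a\mapsto a(u_p)$ on $W^*\simeq R_1$. Then
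\begin{equation*}
X_v=\sum_{p=1}^4v(u_p)\,w_p\wedge b_p .
\end{equation*}

It remains to show that the four elements $w_p\wedge b_p$ are a limit of bases of Cartan subalgebras. The vectors $w_p$ are pairwise nonproportional. So their squares in the three dimensional space $\Sym^2W$ satisfy a linear relation with all coefficients nonzero. After rescaling the $w_p$, we may assume that $\sum_pw_p^2=0$. Then
\begin{equation*}
W'\to\C^4,\qquad w'\mapsto(\langle w_p,w'\rangle)_p
\end{equation*}
is injective with isotropic image. By Witt's theorem it extends to an isometry $W\oplus W'\to\C^4$. The preimage of the standard basis is an orthonormal basis of $W\oplus W'$ of the form $w_p+w'_p$, with $w'_p\in W'$. For $t\neq0$, the vectors $t^{-1}w_p+tw'_p$ are again orthonormal. Hence the elements
\begin{equation*}
(w_p+t^2w'_p)\wedge b_p,\qquad 1\leq p\leq4,
\end{equation*}
span a Cartan subalgebra. Letting $t\to0$ finishes the proof.
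\end{proof}

\subsection{Reduction of an arbitrary triple}

Let $x=(X,Y,Z)$ be a commuting triple, and let $\fa\subset\fg$ be its span. By Lemma~\ref{semisimple}, we may assume that $\fa$ consists of nilpotent elements. We distinguish two cases according to the ranks of their squares.

\begin{lem}\label{large}
If some $A\in\fa$ has $\rk A^2\geq2$, then $x\in P$.
\end{lem}

\begin{proof}
Using the action of $GL_3$, we may assume that $A=X$. The Jordan type of $X$ is one of $(7,1)$, $(5,3)$, $(4^2)$, $(5,1^3)$, $(3^2,1^2)$. Let $\fc$ be the centralizer of $X$ in $\fg$, so that $Y,Z\in\fc$.

\smallskip\noindent
\emph{Type $(7,1)$.} Here $X$ is regular, and we apply Theorem~\ref{regular} and Lemma~\ref{gradient}.

\smallskip\noindent
\emph{Type $(5,3)$.} Write $M$ as an orthogonal sum $M'\oplus M''$ of cyclic $\C[X]$-modules with generators $e'$ and $e''$, such that
\begin{equation*}
\langle X^ie',X^je'\rangle=(-1)^i\delta_{i+j,4},\qquad\langle X^ie'',X^je''\rangle=(-1)^i\delta_{i+j,2}.
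\end{equation*}
Define $\C[X]$-linear endomorphisms of $M$ by
\begin{equation*}
p(e')=e'',\quad p(e'')=0,\qquad q(e')=0,\quad q(e'')=X^2e' .
\end{equation*}
They are adjoint to each other. Let $X'$ be equal to $X$ on $M'$ and to $0$ on $M''$, and put $T_i=X^i(p-(-1)^iq)$. Then $\fc$ has the basis $X,X^3,T_2,X',T_0,T_1$. The first three elements are central, and
\begin{equation*}
[X',T_0]=-T_1,\qquad[X',T_1]=-T_2,\qquad[T_0,T_1]=-2X^3 .
\end{equation*}
These three brackets are linearly independent. So $[Y,Z]=0$ forces $Y$ and $Z$ to be linearly dependent modulo the span of $X$, $X^3$ and $T_2$.

Up to nonzero scalars, $X$ and $X^3$ are the gradients at $X$ of the invariants $\operatorname{tr}X^2$ and $\operatorname{tr}X^4$. Since $X$ has rank $6$, the gradient of the Pfaffian at $X$ is nonzero and spans the line $\bigwedge^2\ker X$. This line contains $T_2$. After exchanging $Y$ and $Z$ if necessary, we therefore have $Z=cY+\nabla f(X)$ with $f\in\C[\fg]^G$, and Lemma~\ref{gradient} applies.

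\smallskip\noindent
\emph{Type $(4^2)$.} Write $M=\C[X]/(X^4)\otimes\C^2$, with the tensor product of two alternating forms. Then
\begin{equation*}
\fc=\fsl_2\oplus X^2\fsl_2\oplus\C X\oplus\C X^3,
\end{equation*}
and the last two summands are central. Modulo them, write $Y=Y_0+X^2Y_1$ and $Z=Z_0+X^2Z_1$ with $Y_i,Z_i\in\fsl_2$. Commuting elements of $\fsl_2$ are linearly dependent, so after a linear change of $(Y,Z)$ we may assume that $Z_0=0$. The condition $[Y,Z]=0$ then becomes $[Y_0,Z_1]=0$. Let $(Y_0,Z_1)$ vary in the irreducible variety $C_2(\fsl_2)$, and keep all other terms fixed. We get an irreducible family of commuting triples containing $x$, and $Y$ is not nilpotent for its general member. So $x\in P$ by Lemma~\ref{semisimple}.

\smallskip\noindent
\emph{Type $(5,1^3)$.} This follows from the previous case by triality.

\smallskip\noindent
\emph{Type $(3^2,1^2)$.} An $\fsl_2$-triple through $X$ gives a grading $M=M_{-2}\oplus M_0\oplus M_2$, with summands of dimensions $2$, $4$, $2$. The part of $\fg$ of positive degree is $\fh_W$ for $W=M_2$. The degree zero component of a nilpotent element of $\fc$ is nilpotent. It lies in the toral subalgebra $\fso_2\oplus\fso_2$, so it vanishes. Hence $\fa\subset\fh_W$, and Proposition~\ref{heisenberg} applies.
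\end{proof}

\begin{lem}\label{small}
If every $A\in\fa$ has $\rk A^2\leq1$, then $x\in P$.
\end{lem}

\begin{proof}
Each $A\in\fa$ is nilpotent, so $A^3=0$. By polarization, any product of three elements of $\fa$ is zero. Put
\begin{equation*}
N=\fa M,\qquad W=\fa N .
\end{equation*}
Then $W\subset N$. Also $W\perp N$, because $\fa W=0$. In particular $W$ is isotropic. Each square $A^2$ is self-adjoint of rank at most one, so it has the form $w\otimes w$.

\smallskip
First suppose that there are $A,A'\in\fa$ with $A^2=w\otimes w$ and $A'^2=w'\otimes w'$, where $w$ and $w'$ are linearly independent. The operators $(A\pm A')^2$ have rank at most one, and their sum $2A^2+2A'^2$ has image $\C w+\C w'$. So both have image in this plane, and we can write
\begin{equation*}
AA'=\alpha\,w\otimes w+\beta\,(w\otimes w'+w'\otimes w)+\gamma\,w'\otimes w' .
\end{equation*}
The condition $\rk(A+tA')^2\leq1$ gives
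\begin{equation*}
(1+2t\alpha)(2t\gamma+t^2)=4t^2\beta^2\qquad\text{for all }t .
\end{equation*}
Hence $\alpha=\gamma=0$ and $\beta^2=\frac14$. Choose $m,m'\in M$ with $\langle w,m\rangle=\langle w',m'\rangle=1$ and $\langle w,m'\rangle=\langle w',m\rangle=0$. The Gram matrix of $Am$, $A'm'$, $Am'$, $A'm$ is
\begin{equation*}
-\begin{pmatrix}1&\beta&0&0\\ \beta&1&0&0\\0&0&0&\beta\\0&0&\beta&0\end{pmatrix},
\end{equation*}
which is invertible. So $N$ contains a nondegenerate subspace $B$ of dimension four. Now $W$ is an isotropic subspace of $B^\perp$ containing $w$ and $w'$, so it is a plane. From $W\oplus B\subset N\subset W^\perp$ we get $N=W^\perp$. Thus $\fa M=W^\perp$ and $\fa W^\perp=W$. This says that $\fa\subset\fh_W$, and Proposition~\ref{heisenberg} applies.

\smallskip
Next suppose that all squares vanish. Then all products of two elements of $\fa$ vanish, so $N$ is isotropic. Hence $\fa\subset\bigwedge^2L$ for a maximal isotropic subspace $L\supset N$, and Lemma~\ref{abelian} applies.

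\smallskip
In the remaining case the squares span a line $\C\,w\otimes w$. By polarization, all products of two elements of $\fa$ lie on this line, and $W=\C w$. Put
\begin{equation*}
K=\fa(w^\perp)+\C w\subset N .
\end{equation*}
For $A,A'\in\fa$, $m\in w^\perp$ and $m'\in M$, we have $\langle Am,A'm'\rangle=-\langle A'Am,m'\rangle=0$. Together with $w\perp N$, this shows that $N\subset K^\perp$. In particular $K$ is isotropic.

Choose $m_0\in M$ with $\langle w,m_0\rangle=1$. For $A\in\fa$, the element $A-(Am_0)\wedge w$ of $\fg$ kills $m_0$ and maps $w^\perp$ into $K$. So it lies in $\bigwedge^2K$, and therefore
\begin{equation*}
\fa\subset{\textstyle\bigwedge^2}K+w\wedge K^\perp .
\end{equation*}
If $\dim K\leq2$, the right side is contained in $w\wedge w^\perp$. If $\dim K=4$, it equals $\bigwedge^2K$. In these cases Lemma~\ref{abelian} applies. If $\dim K=3$, choose a plane $W_1$ with $w\in W_1\subset K$. Then $\bigwedge^2K=W_1\wedge K$ and $K\subset K^\perp\subset W_1^\perp$. So $\fa\subset\fh_{W_1}$, and Proposition~\ref{heisenberg} applies.
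\end{proof}

Lemmas~\ref{semisimple}, \ref{large} and~\ref{small} cover all commuting triples, so we have

\begin{thm}\label{so8}
The variety $C_3(\fso_8)$ is irreducible, of dimension $36$.
\end{thm}

Every simple Lie algebra which is not isomorphic to $\fso_8$ or to some $\fsl_n$ appears in Theorem~\ref{reducible}. Combining it with Theorem~\ref{so8}, we obtain the classification.

\begin{thm}\label{main}
Let $\fg$ be a complex simple Lie algebra which is not isomorphic to $\fsl_n$ for any $n$. Then $C_3(\fg)$ is irreducible if and only if $\fg\simeq\fso_8$.
\end{thm}

The commuting variety of a direct sum is the product of the commuting varieties of the summands. So for a general reductive Lie algebra the question is reduced to matrices:

\begin{cor}
Let $\fg$ be reductive. Then $C_3(\fg)$ is irreducible if and only if each simple factor of $\fg$ is either $\fso_8$, or $\fsl_n$ for some $n$ such that $C_3(\fgl_n)$ is irreducible.
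\end{cor}

\end{document}
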